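\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\val}{\operatorname{val}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{An Elementary Proof of the Asymptotic Formula for the Zhang--Kawazumi $\phi$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Zhang \cite{Zha10} attached a real number $\phi$ to every polarized metrized graph and to every compact Riemann surface of positive genus. For surfaces, the same number was found independently by Kawazumi \cite{Kaw}. In 2023, Song \cite{Son} proved the following two results.

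(1) The invariant of a graph stays continuous when some edges shrink to points.

(2) In a degenerating family of Riemann surfaces over a base of any dimension, the leading term of the invariant is the invariant of the dual graph.

In this paper we deduce both results from one elementary estimate. If a surface is assembled along a graph from flat cylinders and pieces of bounded geometry, then the invariants of the surface and of the graph differ by a bounded amount. This also sharpens both statements: the continuity in (1) becomes Lipschitz continuity, and the error in (2) becomes $O(1)$.

\subsection{The $\phi$-invariant of a Graph}

Let $(\Gamma,q)$ be a polarized metrized graph of genus $g$, with total length $\ell(\Gamma)$, canonical divisor $K$, admissible measure $\mu$ and admissible Green function $g_\mu$; these are recalled in \S\ref{Prelim}. Zhang's invariant is
\begin{equation}\label{DefPhi}
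\phi(\Gamma,q)=-\frac14\ell(\Gamma)+\frac14\int_\Gamma g_\mu(x,x)\big((10g+2)\mu-\delta_K\big).
\end{equation}

Fix a polarized graph $(\Gamma,q)$ with edges $e_1,\ldots,e_m$. Every $L\in\R_{\ge0}^m$ gives a polarized metrized graph $(\Gamma,q;L)$ of the same genus. The edge $e_i$ gets length $L_i$, and is contracted if $L_i=0$. If $\Gamma_v$ is the connected subgraph contracted to a vertex $v$, the polarization at $v$ is
\begin{equation}\label{Contraction}
q'(v)=b_1(\Gamma_v)+\sum_{w\in V(\Gamma_v)}q(w).
\end{equation}

\begin{theorem}\label{ThmGraph}
The function $L\mapsto\phi(\Gamma,q;L)$ is Lipschitz on $\R_{\ge0}^m$.
\end{theorem}

The continuity of this function is \cite[Thm.~1.1]{Son}, and special cases appear in the work of Faber \cite{Fab} and Cinkir \cite{Cin}. Song proves it by following the voltage function and the canonical measure through a degeneration. Here it is a short corollary of the estimate for surfaces.

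\subsection{The $\phi$-invariant of a Riemann Surface}\label{IntroSurface}

The invariant $\phi(C)$ of a compact Riemann surface $C$ is recalled in \S\ref{Energy}. Let $X\to S$ be a generically smooth family of stable curves of genus $g\ge2$ over a reduced and irreducible complex scheme or analytic space, and let $U\subset S$ be the locus of smooth fibers. Suppose that the fiber $X_0$ over $s_0\in S$ has $m$ nodes, and let $(\Gamma,q)$ be its dual graph.

After shrinking $S$ around $s_0$, the family is induced by a holomorphic map $u=(u_1,\ldots,u_n):S\to T$ from the Kuranishi family $Y\to T$ of $X_0$, where $n=3g-3$. As usual we take $T$ small, and identify it with the unit polydisk by coordinates $t_1,\ldots,t_n$ such that the $i$-th node persists along $t_i=0$. Thus $Y_t$ has one node for each $i\le m$ with $t_i=0$, the family has the equation $zz'=t_i$ near this node, and the dual graph of $Y_t$ comes from $(\Gamma,q)$ by contracting the other edges. See \cite[Ch.~X, XI]{ACGH}.

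\begin{theorem}\label{ThmMain}
Fix $0<\delta<1$. Then
\[
\phi(X_s)=\phi\big(\Gamma,q;-\log|u_1(s)|,\ldots,-\log|u_m(s)|\big)+O(1)
\]
uniformly for $s\in U$ with $|u_i(s)|\le\delta$ for all $i$.
\end{theorem}

The main theorem of Song \cite[Thm.~1.2]{Son} is this formula with the error term $o(-\sum_{i\le m}\log|u_i(s)|)$ as $\min_{i\le m}|u_i(s)|\to0$. Its proof rests on the adelic line bundles of Yuan--Zhang \cite{YZ} and on Yuan's globalization of $\phi$ \cite{Yua}. Earlier, de Jong \cite{dJo15} had obtained the error $O(1)$ in genus two, and had conjectured it along holomorphic arcs in every genus. Wilms \cite{Wil21} and de Jong--Shokrieh \cite{JS} proved this conjecture by combining the degeneration of theta functions with that of the Faltings delta invariant \cite{dJo19}. We do not know an earlier proof of the bounded error for arbitrary $g$ and $S$. Along arcs \cite{Wil21,JS}, and when all nodes are separating \cite[Thm.~1.3]{Son}, the remainder is even known to extend continuously. We do not reprove these separate refinements.

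Our proof uses none of the results just listed. Its tools are the Poincar\'e inequality, the Neumann problem and Riemann's bilinear relation. By a formula of Zhang and Kawazumi, $\phi(C)$ is a multiple of the energy of the traceless part of the matrix $(\omega_j\wedge\bar\omega_k)$, where the $\omega_j$ are orthonormal holomorphic forms. This matrix viewpoint is also used by Wilms \cite{Wil26} for lower bounds. In \S\ref{Graphs} we write the graph invariant in the same way. In \S\ref{Surfaces} we show that the energy may be computed on the graph, in the spirit of the comparison of small eigenvalues in \cite{Bur}. In \S\ref{Forms} we compare the two matrices, and \S\ref{Proofs} contains the proofs of the two theorems.

The trace of the matrix is the Bergman measure, whose limit was determined by Shivaprasad \cite{Shi} and Amini--Nicolussi \cite{AN}. These are the works closest to \S\ref{Forms}, and the idea of sorting the edges by their scale is central in \cite{AN}.

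\section{An Energy Formula for Polarized Graphs}\label{Graphs}

In this section we express $\phi(\Gamma,q)$ as a quadratic function of a matrix of measures.

\subsection{Notation and Standard Facts}\label{Prelim}

Let $\Gamma$ be a connected metrized graph with oriented edges. A polarization is a function $q:V(\Gamma)\to\Z_{\ge0}$ for which $K=\sum_v(\val(v)-2+2q(v))v$ is effective. The genus is $g=b_1(\Gamma)+\sum_vq(v)\ge1$. The Laplacian is defined by $\int f\,\Delta u=\int f'u'\,dx$, and $|\sigma|$ denotes the total variation norm of a measure $\sigma$.

We use the following standard facts from \cite{CR,BR,Zha93}. The effective resistance $r(x,y)$ is a metric bounded by the path distance, so it is $1$-Lipschitz in each variable. It satisfies
\begin{equation}\label{LapR}
\Delta_xr(x,y)=2\mu_{\can}-2\delta_y,
\end{equation}
where the canonical measure $\mu_\can$ has total mass $1$, mass $1-\frac12\val(v)$ at each vertex $v$, and constant density on each edge. The admissible measure is $\mu=(2\mu_\can+\delta_K)/2g$. Its Green function is symmetric and satisfies $\Delta_xg_\mu(x,y)=\delta_y-\mu$ and
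\begin{equation}\label{Green}
\int g_\mu(x,y)\,d\mu(x)=0,\qquad r(x,y)=g_\mu(x,x)+g_\mu(y,y)-2g_\mu(x,y).
\end{equation}

For a real function $F$ on $\Gamma\times\Gamma$ and a complex measure $\sigma$ on $\Gamma$, put
\[
F[\sigma]=\iint F(x,y)\,d\sigma(x)\,d\bar\sigma(y).
\]
If $\sigma=\Delta u$ with $u$ real, then $\int u'^2\,dx=-\frac12r[\sigma]$ by \eqref{Green}. We also need the classical fact that the current in a wire is at most the total current supplied.

\begin{lemma}\label{Current}
If $u$ is real, continuous and piecewise smooth, then $|u'(x)|\le|\Delta u|$ wherever $u$ is smooth.
\end{lemma}

\begin{proof}
Suppose $u'(x)\ne0$, and let $f=\min\{1,\max\{0,(u-u(x))/\varepsilon\}\}$. Then $f'u'\ge0$, and a neighborhood of $x$ contributes $|u'(x)|+o(1)$ to $\int f'u'$ as $\varepsilon\to0$. On the other hand, $\int f'u'=\int f\,\Delta u\le|\Delta u|$.
\end{proof}

\subsection{The Matrix of a Graph}

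A \emph{flow} is a real function $a$, constant on each edge, which satisfies Kirchhoff's current law at each vertex. The law says that $\int f'a\,dx=0$ for every continuous piecewise smooth $f$. The flows form a space of dimension $b_1(\Gamma)$. Choose an $L^2$-orthonormal basis $(a_j)$ of it.

Let $\nu_\Gamma$ be the following block diagonal $g\times g$ matrix of measures. The first block is $(a_ja_k\,dx)_{j,k}$. The second block is diagonal, and contains each $\delta_v$ exactly $q(v)$ times.

For any $g\times g$ matrix $\nu$ of complex measures on $\Gamma$, with traceless part $\nu^\circ$, define
\[
\Phi(F,\nu)=-\sum_{j,k}F[\nu^\circ_{jk}]=\frac1gF[\tr\nu]-\sum_{j,k}F[\nu_{jk}].
\]
This is linear in $F$, and is unchanged when $\nu$ is conjugated by a constant unitary matrix. So the choice of an orthonormal basis will never matter.

\begin{prop}\label{GraphFormula}
We have $\phi(\Gamma,q)=\Phi(r,\nu_\Gamma)$.
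\end{prop}

\begin{proof}
Put $\kappa(x,y)=\sum_ja_j(x)a_j(y)$. Let $\gamma$ be a simple path from $y$ to $x$, with signed indicator function $1_\gamma$, and let $\Delta u=\delta_x-\delta_y$. Then $1_\gamma-u'$ is a flow and $u'$ is orthogonal to all flows. Pythagoras' theorem gives Kirchhoff's formula
\begin{equation}\label{Kirchhoff}
r(x,y)=\int u'^2=\ell(\gamma)-\sum_j\Big(\int 1_\gamma\,a_j\Big)^2 .
\end{equation}
Write $r_x,r_y$ for the partial derivatives. Away from the vertices and the diagonal, \eqref{Kirchhoff} gives $r_{xy}=2\kappa(x,y)$ and $r_{xx}=-2\kappa(x,x)$. By \eqref{LapR}, $\mu_\can$ has density $\kappa(x,x)$ on the edges. Hence $\tr\nu_\Gamma=g\mu$, and
\begin{equation}\label{G1}
\Phi(r,\nu_\Gamma)=g\,r[\mu]-\iint r\kappa^2\,dx\,dy.
\end{equation}

By \eqref{LapR}, the number $\tau=\frac12\int r(x,y)\,d\mu_\can(y)$ is independent of $x$, and $\int r_y^2\,dy=\int r\,\Delta_yr=4\tau$. By \eqref{Green},
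\[
r[\mu]=2\int g_\mu(x,x)\,d\mu,\qquad 2\tau=\int g_\mu(x,x)\,d(\mu+\mu_\can).
\]
Since $(10g+2)\mu-\delta_K=8g\mu+2(\mu+\mu_\can)$, the definition \eqref{DefPhi} becomes
\begin{equation}\label{G2}
\phi(\Gamma,q)=g\,r[\mu]-\big(\tfrac14\ell(\Gamma)-\tau\big).
\end{equation}

Now fix $y$ in the interior of an edge. By \eqref{Kirchhoff}, $r_y$ is continuous in $x$ except at $x=y$, where its two limits are $\pm1$. So $rr_y$ and $r_y^2$ are continuous in $x$. As $\kappa(\cdot,y)$ is a flow, we have $\int(rr_y)_x\,\kappa\,dx=0$. Therefore
\begin{align*}
\int r\kappa^2\,dx&=-\frac12\int r_xr_y\kappa\,dx=-\frac18\int r_x\,(r_y^2)_x\,dx\\
&=-\frac18\int r_y^2\,\Delta_xr=\frac14-\frac14\int r_y^2\,d\mu_\can(x).
\end{align*}
Integration in $y$ gives $\iint r\kappa^2=\frac14\ell(\Gamma)-\tau$. So \eqref{G1} and \eqref{G2} agree.
\end{proof}

\section{Riemann Surfaces over Graphs}\label{Surfaces}

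In this section we state the main estimate and reduce it to a comparison of two matrices of measures on the graph.

\subsection{Thickenings}

\begin{definition}\label{Thick}
Let $A>0$. An $A$-thickening of a polarized metrized graph $(\Gamma,q)$ is a compact Riemann surface $C$, with a smooth conformal metric and a continuous map $p:C\to\Gamma$, having the following properties.

(1) Over the interior of an edge $e$ lies a cylinder with holomorphic coordinate $w=x+i\theta$, where $0<x<L(e)$ and $\theta\in\R/2\pi\Z$. On it the metric is $|dw|$ and $p=x$. The coordinate extends across the two boundary circles.

(2) Over a vertex $v$ lies a connected subsurface $C_v$ of genus $q(v)$, bounded by the adjacent boundary circles of the cylinders.

(3) Every holomorphic $1$-form on $C$ satisfies $\sup_C|\omega|^2\le A\int_C|\omega|^2$.

(4) For every smooth real function $f$ on $C_v$ there is a constant $f_v$ with
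\[
\int_{C_v}|f-f_v|^2+\int_{\partial C_v}|f-f_v|^2\le A\int_{C_v}|df|^2 .
\]
\end{definition}

The surface $C$ has the same genus $g$ as $(\Gamma,q)$. Here is the main estimate.

\begin{theorem}\label{Comparison}
If $C$ is an $A$-thickening of $(\Gamma,q)$ and $\Gamma$ has at most $m$ edges, then $|\phi(C)-\phi(\Gamma,q)|$ is bounded in terms of $A$, $g$ and $m$.
\end{theorem}

Until the end of \S\ref{Forms}, we fix such a thickening, and all implied constants depend only on $A$, $g$ and $m$.

\subsection{Comparison of Energies}\label{Energy}

For a $1$-form $\alpha$ put $\|\alpha\|^2=\frac1{4\pi}\int\alpha\wedge*\bar\alpha$. For $(1,0)$-forms put
\[
[\alpha,\beta]=\frac{i}{4\pi}\alpha\wedge\bar\beta .
\]
This measure has total mass $\langle\alpha,\beta\rangle$ and total variation at most $\|\alpha\|\|\beta\|$. Let $\nu_C=([\omega_j,\omega_k])_{j,k}$ for an orthonormal basis $\omega_1,\ldots,\omega_g$ of the holomorphic forms.

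Let $D(f)=\frac1{2\pi}\int_C|df|^2$. Let $1,f_1,f_2,\ldots$ be a real orthonormal eigenbasis of the quadratic form $D$ in $L^2(C,\frac1g\tr\nu_C)$. The Zhang--Kawazumi invariant is
\[
\phi(C)=\sum_{l\ge1}\sum_{j,k}\frac{2}{D(f_l)}\Big|\int_Cf_l\,[\omega_j,\omega_k]\Big|^2 .
\]
It vanishes if $g=1$. For the equivalence with the definition by the Arakelov Green function, see \cite[Prop.~2.5.3]{Zha10} or \cite[\S3]{Wil26}. For a real smooth $2$-form $\sigma$ of total mass zero, define the energy
\[
E(\sigma)=\sup_f\Big(2\int_Cf\sigma-D(f)\Big),
\]
where $f$ runs over the smooth, or equivalently the Lipschitz, real functions. Expanding $f$ in the eigenbasis gives $E(\sigma)=\sum_l(\int f_l\sigma)^2/D(f_l)$. Thus
\begin{equation}\label{SurfaceFormula}
\phi(C)=2\sum_\sigma E(\sigma),
\end{equation}
where $\sigma$ runs over the real and imaginary parts of the entries of $\nu_C^\circ$.

\begin{prop}\label{PushDown}
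We have $\phi(C)=\Phi(r,p_*\nu_C)+O(1)$.
\end{prop}

\begin{proof}
Let $\sigma$ be one of the forms in \eqref{SurfaceFormula}. Its density is $O(1)$ in $L^1$, and also in $L^\infty$ by property (3), hence in $L^2$. Solve $\Delta u=p_*\sigma$ on $\Gamma$. Then $u'=O(1)$ by Lemma \ref{Current}. Since $2\int u'^2=-r[p_*\sigma]$, it suffices to show that $E(\sigma)=\int u'^2+O(1)$.

The test function $f=u\circ p$ gives $E(\sigma)\ge\int u'^2$. Conversely, let $f$ be smooth. Define $h$ on $\Gamma$ by $h(v)=f_v$ at the vertices, and as the mean of $f$ over the circle $p^{-1}(x)$ at the other points. Put
\[
R^2=\sum_v\int_{C_v}|df|^2+\int_{\text{cylinders}}|\partial_\theta f|^2 .
\]
By Cauchy--Schwarz, $D(f)\ge\int h'^2+R^2/2\pi$. Property (4) and Wirtinger's inequality on the circles give $\|f-h\circ p\|_{L^2}=O(R)$. Property (4) also shows that the jumps of $h$ at the ends of the edges are $O(R)$. Integrating by parts on each edge, we find
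\[
\int_Cf\sigma=\int_\Gamma h\,\Delta u+O(R)=\int h'u'+O(R).
\]
Hence $2\int f\sigma-D(f)\le\int u'^2+O(R)-R^2/2\pi\le\int u'^2+O(1)$.
\end{proof}

\section{Holomorphic Forms and Proof of Theorem \ref{Comparison}}\label{Forms}

In this section we compare $p_*\nu_C$ with $\nu_\Gamma$. We write down closed forms that are nearly holomorphic, and correct them without changing their periods around the cylinders.

For a $1$-form $\alpha$ and a point $x$ inside an edge, put $\res\alpha(x)=\frac1{2\pi i}\int_{p^{-1}(x)}\alpha$. We call a piecewise smooth form closed if it is locally the differential of a continuous piecewise smooth function. The next lemma is a classical use of the bilinear relation, compare \cite{Ahl}.

\begin{lemma}\label{Correct}
For every closed complex $1$-form $\alpha$ on $C$ there is a holomorphic form $\omega$ with $\res\omega=\res\alpha$ and $\|\alpha-\omega\|=\sqrt2\,\|\alpha^{0,1}\|$.
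\end{lemma}

\begin{proof}
The circles $p^{-1}(x)$ are disjoint, so their classes lie in a Lagrangian subspace $\Lambda\subset H_1(C,\R)$. If a closed form $\beta$ has zero periods on $\Lambda$, the bilinear relation gives $\int\beta\wedge\bar\beta=0$, that is, $\|\beta^{1,0}\|=\|\beta^{0,1}\|$. In particular the period map $H^0(C,\Omega^1)\to\mathrm{Hom}_\R(\Lambda,\C)$ is injective, hence bijective. Take $\omega$ with the same periods on $\Lambda$ as $\alpha$, and apply the equality to $\beta=\alpha-\omega$.
\end{proof}

\subsection{Comparison at One Scale}

Fix $\lambda>0$. Call an edge \emph{long} if its length is at least $\lambda$, and let $\Gamma\to\Gamma'$ be the contraction of all other edges. In this subsection, measures on $C$ and on $\Gamma$ are regarded as measures on $\Gamma'$ by pushforward.

\begin{prop}\label{OneScale}
Let $F:\Gamma'\times\Gamma'\to[-\lambda,\lambda]$ be $1$-Lipschitz in each variable. Then $\Phi(F,\nu_C)=\Phi(F,\nu_\Gamma)+O(1)$.
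\end{prop}

\begin{proof}
Both terms are $O(\lambda)$, so we may assume that $\lambda$ is large. For measures on $\Gamma'$, write $\sigma\approx\sigma'$ if $\int f\,d(\sigma-\sigma')=O(1)$ for all $1$-Lipschitz $f:\Gamma'\to[-\lambda,\lambda]$. This holds whenever $|\sigma-\sigma'|=O(1/\lambda)$.

\medskip\noindent\emph{Step 1: the graph.}
For a vertex $v$ of $\Gamma'$, let $\Gamma_v\subset\Gamma$ be its preimage. Choose an orthonormal basis of the flows on each $\Gamma_v$, and complete these by $a_1,\ldots,a_b$ to an orthonormal basis of the flows on $\Gamma$. By orthonormality, the matrix $\nu_\Gamma$ on $\Gamma'$ is then block diagonal, with blocks
\[
(a_ja_k\,dx)_{j,k\le b}\qquad\text{and}\qquad\mathrm{diag}(\delta_{v(k)})_{b<k\le g}.
\]
Here each vertex $v$ of $\Gamma'$ occurs $q'(v)$ times among the $v(k)$, with $q'$ as in \eqref{Contraction}.

Let $j\le b$. On a long edge $|a_j|\le\lambda^{-1/2}$. On $\Gamma_v$, the function $a_j$ is orthogonal to all flows, so it is the derivative of a piecewise linear function. By Kirchhoff's law, the Laplacian of this function on $\Gamma_v$ has norm at most $2m\lambda^{-1/2}$. Lemma \ref{Current} now gives $a_j=O(\lambda^{-1/2})$ on all of $\Gamma$.

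\medskip\noindent\emph{Step 2: the forms $\omega_j$ for $j\le b$.}
Let $\xi_j$ be $a_j\,dw$ on the cylinders and zero elsewhere. For every $(1,0)$-form $\beta$, integration in $\theta$ gives
\begin{equation}\label{Mean}
p_*[\xi_j,\beta]=a_j\,\overline{\res\beta}\,dx .
\end{equation}
For each vertex $v$ of $\Gamma$, let $u$ be a harmonic function on $C_v$ with $\partial_xu=a_j$ on the boundary circles. This Neumann problem is solvable because $a_j$ satisfies Kirchhoff's law. By property (4),
\[
\int_{C_v}|du|^2=\int_{\partial C_v}(u-u_v)\,\partial_nu=O(\lambda^{-1/2}\|du\|),
\]
so $\|du\|=O(\lambda^{-1/2})$. The forms $i*du$ and $a_j\,dw$ both restrict to $ia_j\,d\theta$ on the boundary circles. So they glue to a closed form on $C$, whose $(0,1)$-part has norm $O(\lambda^{-1/2})$. Lemma \ref{Correct} gives a holomorphic form
\[
\omega_j=\xi_j+\rho_j,\qquad\|\rho_j\|=O(\lambda^{-1/2}),\qquad\res\rho_j=0 .
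\]
For $j,k\le b$ the cross terms in $[\omega_j,\omega_k]$ vanish by \eqref{Mean}. Thus
\begin{equation}\label{Block1}
[\omega_j,\omega_k]=a_ja_k\,dx+[\rho_j,\rho_k]\approx a_ja_k\,dx\qquad(j,k\le b).
\end{equation}

\medskip\noindent\emph{Step 3: the forms $\omega_k$ for $k>b$.}
For a vertex $v$ of $\Gamma'$, the surface $p^{-1}(\Gamma_v)$ has genus $q'(v)$. Attach a half-infinite cylinder $\{x\ge0\}$ to each of its boundary circles, and complete it to a disk with coordinate $e^{-w}$. This gives a closed Riemann surface $Z_v$. The part $Z_v'$ that remains after deleting the disks $\{x\ge\lambda/2\}$ is a neighborhood of $p^{-1}(\Gamma_v)$ in $C$, and these neighborhoods are disjoint.

Let $(\eta_k)_{v(k)=v}$ be an orthonormal basis of the holomorphic forms on $Z_v$. Let $\xi_k$ be $\eta_k$ on $Z_v'$ and zero on the rest of $C$. On each disk write $\eta_k=dh$, with $h$ vanishing at the center. Since $\|\eta_k\|=1$, Cauchy's estimates show that $h$ and $dh/dw$ are $O(e^{-x})$ for $x\ge1$. Replace $dh$ by $d(\chi h)$, where $\chi(x)$ falls from $1$ to $0$ on $[\lambda/2-1,\lambda/2]$. This turns $\xi_k$ into a closed form on $C$, with zero periods around the long cylinders, and moves it by $O(e^{-\lambda/2})$ in norm. Lemma \ref{Correct} gives a holomorphic form $\omega_k$ with
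\[
\|\omega_k-\xi_k\|=O(e^{-\lambda/2}),\qquad\res\omega_k=0\ \text{ on the long edges}.
\]
We claim that
\begin{equation}\label{Block2}
[\omega_j,\omega_k]\approx[\xi_j,\xi_k]\approx\delta_{jk}\,\delta_{v(k)}\qquad(j,k>b).
\end{equation}
The first relation follows from the norm estimate. The second is trivial if $v(j)\ne v(k)$. If $v(j)=v(k)=v$, then $[\xi_j,\xi_k]$ has total mass $\delta_{jk}+O(e^{-\lambda})$. For $1$-Lipschitz $f$, the function $f-f(v)$ vanishes on $p^{-1}(\Gamma_v)$ and is bounded by $x$ on the attached cylinders. So its integral against $[\xi_j,\xi_k]$ is $O(1+\int_1^\infty xe^{-2x}dx)=O(1)$. This proves the claim.

\medskip\noindent\emph{Step 4: the mixed entries.}
Let $j\le b<k$. By Stokes' theorem, $\res\omega_k$ is a complex flow. It vanishes on the long edges, so it restricts to a flow on each $\Gamma_v$, and this restriction is orthogonal to $a_j$. By \eqref{Mean}, the measure $[\xi_j,\omega_k]$ is zero on $\Gamma'$. Hence, on $\Gamma'$,
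\begin{equation}\label{Block3}
\big|[\omega_j,\omega_k]\big|=\big|[\rho_j,\omega_k]\big|=O(\lambda^{-1/2})\qquad(j\le b<k).
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
By \eqref{Block1}--\eqref{Block3}, the hermitian matrix $N=([\omega_j,\omega_k])$ has the following property.
\begin{quote}
$(*)$ In the two diagonal blocks, $N_{jk}\approx(\nu_\Gamma)_{jk}$ and $|N_{jk}|=O(1)$. Outside them, $|N_{jk}|=O(\lambda^{-1/2})$.
\end{quote}
Let $H$ be the Gram matrix of the $\omega_j$. Testing against the constant $f=\lambda$, we see that $H-I$ is $O(1/\lambda)$ in the diagonal blocks and $O(\lambda^{-1/2})$ outside them. The same is true of $H^{-1/2}-I=-\frac12(H-I)+O(1/\lambda)$. Multiplying out the blocks shows that $H^{-1/2}NH^{-1/2}$ also has property $(*)$. This is the matrix $\nu_C$ of the orthonormal basis $H^{-1/2}(\omega_1,\ldots,\omega_g)^t$.

An entry $\sigma$ of $\nu_C$ outside the diagonal blocks has $|F[\sigma]|\le\lambda|\sigma|^2=O(1)$. If $\sigma\approx\sigma'$ and both have norm $O(1)$, then $F[\sigma]=F[\sigma']+O(1)$, as one sees by replacing $\sigma$ with $\sigma'$ in one variable at a time. This applies to the remaining entries and to the trace, and the proposition follows.
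\end{proof}

\subsection{Summing over the Scales}

\begin{proof}[Proof of Theorem \ref{Comparison}]
Let $\lambda_1<\cdots<\lambda_s$ be the distinct edge lengths of $\Gamma$, and put $\lambda_{s+1}=\infty$. Let $\Gamma_k$ be the graph obtained by contracting the edges shorter than $\lambda_k$, and let $d_k$ be its path distance, pulled back to $\Gamma$. Following McShane's formula for Lipschitz extensions, put
\[
F_k(x,y)=\min_{x',y'\in\Gamma}\big(r(x',y')+d_k(x,x')+d_k(y,y')\big).
\]
This function is $1$-Lipschitz for $d_k$ in each variable, and
\[
r=F_1\ge F_2\ge\cdots\ge F_{s+1}=0 .
\]
The edges contracted in $\Gamma_{k+1}$ have total length at most $m\lambda_k$. Hence $d_1\le d_{k+1}+m\lambda_k$, and so $F_{k+1}\ge r-2m\lambda_k$. Therefore $(F_k-F_{k+1})/2m$ descends to $\Gamma_k\times\Gamma_k$ and satisfies the hypothesis of Proposition \ref{OneScale} with $\lambda=\lambda_k$. Summing over $k\le s\le m$, we obtain
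\[
\Phi(r,p_*\nu_C)=\Phi(r,\nu_\Gamma)+O(1).
\]
Now apply Propositions \ref{GraphFormula} and \ref{PushDown}.
\end{proof}

\section{Proofs of Theorems \ref{ThmGraph} and \ref{ThmMain}}\label{Proofs}

In this section we apply Theorem \ref{Comparison} to two families of surfaces. In both, a uniform constant $A$ in Definition \ref{Thick} comes from the following remarks. By the mean value inequality, property (3) holds uniformly if every point is the center of a coordinate disk $\{|\zeta|<1\}$ with $|d\zeta|$ uniformly bounded at the center. By the Poincar\'e and trace inequalities, property (4) holds uniformly if the pieces $C_v$ are uniformly bi-Lipschitz diffeomorphic to finitely many fixed surfaces.

\begin{proof}[Proof of Theorem \ref{ThmGraph}]
For each vertex $v$, fix a compact connected oriented Riemannian surface $P_v$ of genus $q(v)$ with $\val(v)$ boundary circles, near each of which it is a flat cylinder of circumference $2\pi$. For $M\in[1,\infty)^m$, join the $P_v$ along $\Gamma$ by flat cylinders of lengths $M_i$. This gives a Riemann surface $C(M)$.

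Suppose that $L\in\R_{\ge0}^m$ satisfies $1\le M_i-L_i\le2$ for all $i$. Whenever $L_i>0$, mark the middle part of length $L_i$ in the $i$-th cylinder. The complementary pieces consist of the $P_v$ and of cylinders with lengths in $[\frac12,2]$, and their genera are given by \eqref{Contraction}. By the remarks above, $C(M)$ is an $A$-thickening of $(\Gamma,q;L)$ with $A$ independent of $L$ and $M$. So $|\phi(C(M))-\phi(\Gamma,q;L)|\le c$ for a constant $c$.

If $\|L-L'\|_\infty\le1$, the choice $M_i=\max\{L_i,L_i'\}+1$ serves for both $L$ and $L'$. Thus $|\phi(\Gamma,q;L)-\phi(\Gamma,q;L')|\le2c$. By \eqref{DefPhi}, $\phi(\Gamma,q;L)$ is homogeneous of degree one in $L$. Rescaling gives
\[
|\phi(\Gamma,q;L)-\phi(\Gamma,q;L')|\le2c\,\|L-L'\|_\infty
\]
for all $L,L'\in\R_{\ge0}^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We have $X_s\cong Y_{u(s)}$, and the polydisk $\{|t_i|\le\delta\}$ is compact. So it suffices to prove the formula for the smooth fibers $Y_t$ with $t$ in a neighborhood $W$ of a given point $t^0\in T$.

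Let $I=\{i\le m:t_i^0=0\}$. Choose $\varepsilon>0$ and $W$ so small that, for $i\in I$, we have $|t_i|<\varepsilon^2$ on $W$, and the charts $\{zz'=t_i,\ |z|,|z'|<3\varepsilon\}$ at the nodes are defined over $W$ and disjoint. By a partition of unity, choose a smooth hermitian metric on the relative dualizing sheaf which induces the metric $|dz/z|$ on the fibers in the regions $\{|z|,|z'|\le2\varepsilon\}$.

In a smooth fiber $Y_t$, the region $\{|z|,|z'|<\varepsilon\}$ of the $i$-th chart is a flat cylinder with coordinate $w=\log(\varepsilon/z)$ and length
\[
L_i=-\log|t_i|+2\log\varepsilon .
\]
Put $L_i=0$ for $i\notin I$. The complement of these regions in the total space is proper and submersive over $W$, and so is its boundary. By Ehresmann's theorem, after shrinking $W$, it is a trivial smooth bundle whose fibers are uniformly bi-Lipschitz to the one over $t^0$. That fiber is the normalization of $Y_{t^0}$ with a disk removed at each branch of a node. This gives properties (1), (2) and (4) for the graph $(\Gamma,q;L)$. Property (3) is uniform as well: the complement is covered by finitely many relative coordinate charts, and each point of a cylinder is the center of a flat disk of radius $\log2$.

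So $Y_t$ is an $A$-thickening of $(\Gamma,q;L)$ with $A$ independent of $t$, and Theorem \ref{Comparison} gives
\[
\phi(Y_t)=\phi(\Gamma,q;L)+O(1).
\]
For every $i\le m$, the number $L_i+\log|t_i|$ is bounded near $t^0$. By Theorem \ref{ThmGraph}, replacing each $L_i$ with $-\log|t_i|$ changes the right side by $O(1)$.
\end{proof}

\end{document}
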